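\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hmargin=2.2cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Large deviations and limit permutons for the\\ multispecies open-boundary ASEP}
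\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multispecies asymmetric simple exclusion process (ASEP) with open boundaries is a Markov chain on signed words with a hopping parameter $t$ and boundary rates $\alpha,\beta,\gamma,\delta$. For one species, Derrida, Lebowitz and Speer found the large deviation functional of its stationary density profile. We find this functional for any number of species, every $0\le t<1$, and a range of boundary rates that covers the whole phase diagram. It depends only on the two effective boundary densities, and it is a sum of Bernoulli relative entropies when every species is present everywhere. We also find the limit of the stationary signed permutation when all $n$ species are distinct. On the coexistence line this limit is random: the light species split into macroscopic blocks of alternating sign, with sizes given by uniform stick-breaking. The proofs use a weighted and randomized form of the type $C$ multiline queues of Mandelshtam and Valencia-Porras.
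\end{abstract}

\section{Introduction}

A state of the \emph{open ASEP of rank $L$} is a word of length $n$ in the letters $-L<\dots<0<\dots<L$. Two neighboring letters are exchanged at rate $1$ when the larger is on the left, and at rate $t$ when it is on the right. The first letter changes from $-j$ to $j>0$ at rate $\alpha$ and back at rate $\gamma$. The last letter changes from $j>0$ to $-j$ at rate $\beta$ and back at rate $\delta$. The stationary probabilities are specializations of nonsymmetric Koornwinder-type polynomials \cite{CGGW}.

For one species, the exact solution \cite{DEHP} leads to a full macroscopic description of the steady state. Its central object is the large deviation functional of the density profile, which plays the part of a free energy away from equilibrium. It was computed by Derrida, Lebowitz and Speer \cite{DLS}. Bryc and Zatitskii \cite{BZ} proved the corresponding large deviation principle (LDP) at $t=0$ from a two-line representation, and Hegde and Yang \cite{HY} proved it for the partially asymmetric process.

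Less is known for several species. In rank one, the zeros may condense into a macroscopic interval, called a \emph{fat shock} \cite{ALS,Uch}; see \cite{SY} for the case of few zeros. Ayyer and Roy \cite{AR} derived the mean profiles and the phase diagram in every rank by projecting to rank one, and described them by \emph{nested} fat shocks. Such projections do not determine the joint law of the species. On a circle, Gabrielli \cite{Gab} obtained a joint LDP at $t=0$ from the multiline queues of Ferrari and Martin \cite{FM}. Multiline queues for open boundaries were found recently by Mandelshtam and Valencia-Porras \cite{MV}, at the single point $\alpha=\beta=1$, $t=\gamma=\delta=0$.

We determine the joint macroscopic behavior of all species. Throughout, we assume
\begin{equation}\label{eq:H}
0\le t<1,\qquad \alpha,\beta>0,\qquad \gamma,\delta\ge0,\qquad 0\le\alpha-\gamma\le1-t,\qquad 0\le\beta-\delta\le1-t.
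\end{equation}
Let $a\ge0\ge a_-$ be the roots of $\alpha z^2-(1-t-\alpha+\gamma)z-\gamma$, and define $b\ge0\ge b_-$ in the same way from $\beta,\delta$. The effective boundary densities are $1/(1+a)$ and $b/(1+b)$. For each $t$, every pair $(a,b)\in[0,\infty)^2$ occurs under \eqref{eq:H}. Thus \eqref{eq:H} meets every phase and contains the point studied in \cite{MV}, but it does not include all rates (see Question~\ref{q:rates}). Put
\[
\theta=\min\Big(\frac12,\frac1{1+a},\frac1{1+b}\Big),\qquad \kappa=1-2\theta,\qquad \theta_r=\min\Big(\theta,\frac{1-r}2\Big).
\]

Our first result (Theorem~\ref{thm:LDP}) is an LDP for the joint profile of all species, with a rate function that depends on the five parameters only through $a$ and $b$. In general it is given by a variational formula. When all species are present everywhere we solve the variational problem (Theorem~\ref{thm:explicit}), and the rate is
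\begin{equation}\label{eq:local}
\sum_{j=1}^L\int_0^1\Big(h\big(\rho_j^+(x)\,|\,\theta_{r_j}\big)+h\big(\rho_j^-(x)\,|\,\theta_{r_j}\big)\Big)\,dx .
\end{equation}
Here $\rho_j^+$ and $\rho_j^-$ are the densities of the letters $\ge j$ and $\le-j$, the number $r_j$ is the proportion of the remaining letters, and $h$ is the Bernoulli relative entropy. The LDP extends to the stationary signed permutation, in which all $n$ species are distinct (Corollary~\ref{cor:permuton}).

Our second result (Theorem~\ref{thm:limit}) gives the limit of this signed permutation in every phase. Off the coexistence line $a=b>1$ the limit is deterministic and agrees with \cite{AR}. On the coexistence line it is random. Break the range of species $[0,\kappa n]$ at a uniform point, break the upper part at a uniform point, and continue. In the limit, the species in each piece share one sign, and consecutive pieces have opposite signs. This determines the joint law of all the nested fat shocks.

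The proofs start from an idea of \cite{MV}: the stationary state should be built from independent two-line \emph{type $C$ rows}. We weight these rows by the rank-one matrix ansatz \cite{DEHP,Uch}, and we combine them by a random procedure that comes from translations in the affine Hecke algebra. The rows alone carry the large deviations, because the random procedure follows a deterministic fluid map except with probability $e^{-\Omega(n^2)}$. We then apply the contraction principle, as in \cite{Gab,BZ}.

Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:rows} constructs the stationary state from independent rows. The large deviation results are proved in Section~\ref{sec:LDP}, and the limit permutons are found in Section~\ref{sec:limit}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The open-boundary multispecies ASEP}

Let $n\ge2$. For $\nu\in\mathbb Z^n$, set $\nu_0=\nu_{n+1}=0$ and $\Delta_i\nu=\nu_i-\nu_{i+1}$ for $0\le i\le n$. Let $s_i$ exchange the entries $i$ and $i+1$ when $0<i<n$, and let $s_0$ and $s_n$ negate the first and the last entry. Put
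\[
(\omega_0,t_0)=(\alpha,\gamma/\alpha),\qquad(\omega_i,t_i)=(1,t)\quad(0<i<n),\qquad(\omega_n,t_n)=(\beta,\delta/\beta).
\]

\begin{definition}
The stochastic matrix $\HH_i$ sends $\nu$ to $s_i\nu$ with probability $1$ if $\Delta_i\nu\ge0$ and with probability $t_i$ if $\Delta_i\nu<0$, and otherwise fixes $\nu$. The \emph{open ASEP} is the chain with generator $\mathcal L=\sum_{i=0}^n\omega_i(\HH_i-1)$ on the words with a given multiset of absolute values.
\end{definition}

Distributions are row vectors. The chain is irreducible, as it is already for $t=\gamma=\delta=0$ \cite{Lam}. Applying an odd nondecreasing map to every letter commutes with each $\HH_i$, so it sends stationary laws to stationary laws. We call such a map a \emph{projection}. A \emph{sign word} is a word in $\{-1,0,1\}$, whose letters we write as $-,0,+$. The projections
\[
\nu^{(j)}=\big(\sgn(\nu_i)\mathbf 1_{|\nu_i|\ge j}\big)_{i=1}^n,\qquad j\ge1,
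\]
are sign words, and together they determine $\nu$.

\subsection{Hecke relations and translations}\label{sec:hecke}

The matrices $\HH_i$ satisfy $\HH_i^2=(1-t_i)\HH_i+t_i$ and the braid relations of the affine Weyl group of type $C_n$ \cite{CGGW}; see also \cite{Buf}. Hence each group element has a well-defined matrix, the product of the $\HH_i$ along any reduced word.

Realize the group by the reflections in the walls of the alcove $\{0<p_1<\dots<p_n<1\}$. For a sign word $T$, let $\tr_T$ be the translation by $2T$, and let $Y_T$ be its matrix.

\begin{lemma}\label{lem:Y}
If $\Delta_iT\ge0$, then $Y_T\HH_i=\HH_iY_{s_iT}$.
\end{lemma}

\begin{proof}
The $i$th wall separates the alcove from its translate exactly when $\Delta_iT>0$, so this is the condition for $s_i$ to be a left descent of $\tr_T$. The element $s_i\tr_Ts_i=\tr_{s_iT}$ has the same length as $\tr_T$. If $\Delta_iT>0$, it follows that $\tr_T=s_iu$ and $\tr_{s_iT}=us_i$ are reduced factorizations for some $u$. If $\Delta_iT=0$, then $s_i\tr_T=\tr_Ts_i$ and both products are reduced.
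\end{proof}

\subsection{Profiles and signed permutons}

A \emph{profile} is a triple $\rho=(\rho^+,\rho^0,\rho^-)$ of nonnegative measurable functions on $[0,1]$ with sum $1$. Profiles form a compact space $\mathcal P$ for the metric
\[
d(\rho,\tilde\rho)=\max_{\pm}\,\max_x\Big|\int_0^x(\rho^\pm-\tilde\rho^\pm)\Big|.
\]
We view a sign word as a profile by spreading its $i$th letter over $[\frac{i-1}n,\frac in]$.

A \emph{signed permuton} is a probability measure $\mm$ on $[0,1]\times[-1,1]$ under which $x$ and $|y|$ are uniform. These form a compact space under weak convergence. For $0<r<1$, let $\mm_r$ be the profile with $\mm_r^\pm\,dx=\mm(dx\times\{\pm y>r\})$. The map $\mm\mapsto(\mm_r)_{0<r<1}$ is continuous and injective. A signed permutation $\sigma$ defines a signed permuton by spreading mass $1/n$ uniformly over each square $[\frac{i-1}n,\frac in]\times\sgn(\sigma_i)[\frac{|\sigma_i|-1}n,\frac{|\sigma_i|}n]$. We write $\mm^{(n)}$ for the permuton of the stationary word with absolute values $1,\dots,n$.

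Let
\[
\Ent(x)=-x\log x-(1-x)\log(1-x),\qquad h(x|y)=-\Ent(x)-x\log y-(1-x)\log(1-y).
\]
All LDPs have speed $n$. We use the following standard tools from \cite[Theorems 4.1.11, 4.2.1, 4.2.13, 4.6.1, 5.1.2]{DZ}: the derivation of an LDP on a compact space from matching estimates for small balls, the contraction principle, exponential equivalence, the Dawson--G\"artner theorem, and Mogulskii's theorem. The last says that the number of subsets of $\{1,\dots,n\}$ whose rescaled counting function is uniformly $\eps$-close to $\int_0^xf$ has exponential growth rate decreasing to $\int_0^1\Ent(f)$ as $\eps\to0$.

\subsection{Fluid queues}

Given bounded arrival and service densities $f,s\ge0$ on $[0,1]$ and an initial content $q\ge0$, set
\[
U(x)=\max_{y\le x}\Big(\int_0^y(s-f)-q\Big)^+,\qquad Q(x)=q+\int_0^x(f-s)+U(x).
\]
We call $Q$ the \emph{content}, $U'$ the \emph{unused service}, and $s-U'$ the \emph{departures}. By Skorokhod's lemma, $U$ is the only continuous nondecreasing function with $U(0)=0$ that keeps $Q\ge0$ and increases only where $Q=0$. Both $U$ and $Q$ are Lipschitz functions of $q$ and of $\int_0^x(f-s)$ in the uniform norm. Increasing $f$ or $q$ increases the content and the departures. Adding one constant to both $f$ and $s$ adds it to the departures.

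The next lemma says that a queue in which each customer may reject service with probability $t$, as in Martin's construction \cite{Mar}, stays close to the fluid queue. We set $0^0=1$.

\begin{lemma}\label{lem:queue}
Fix an integer $Q_0\ge0$ and $\xi_1,\dots,\xi_n\in\{-1,0,1\}$. Let $\iota_i\in\{0,1\}$ be random, with $Q_i=Q_{i-1}+\xi_i+\iota_i\ge0$ and $\PP(\iota_i=1\mid\text{past})\le t^{Q_{i-1}}$. Put $U_i=\iota_1+\dots+\iota_i$ and $U_i^*=\max_{l\le i}(-Q_0-\xi_1-\dots-\xi_l)^+$. Then for every integer $M\ge1$,
\[
\PP\Big(\max_i|U_i-U_i^*|>2M+1\Big)\le2^nt^{M^2}.
\]
\end{lemma}

\begin{proof}
Since $Q\ge0$, we have $U\ge U^*$. By a union bound, outside an event of probability at most $2^nt^{M^2}$, fewer than $M$ indices $l$ have $\iota_l=1$ and $Q_{l-1}\ge M$. Given $i$, let $l\le i$ be the last index with $\iota_l=1$ and $Q_{l-1}<M$. Then $U_l\le Q_l+U_l^*\le M+1+U_i^*$ and $U_i\le U_l+M$. If there is no such $l$, then $U_i\le M$.
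\end{proof}

\section{Weighted type $C$ rows and a random pairing procedure}\label{sec:rows}

In this section we sample the stationary state by adding one species at a time. Each new species is the heaviest so far, and its positions are read from an independent row. Put $A=\max(1,a,b)$, and fix $1\le m<n$ with $A^2t^m<1$.

\subsection{Weighted rows}

Write $(t)_g=(1-t)\cdots(1-t^g)$, and define $w_g$ and $v_g$ by
\[
\sum_{g\ge0}w_gz^g=\prod_{j\ge0}\frac1{(1-at^jz)(1-a_-t^jz)},\qquad
\sum_{g\ge0}\frac{v_g}{(t)_g}z^g=\prod_{j\ge0}\frac1{(1-bt^jz)(1-b_-t^jz)}.
\]
By \eqref{eq:H} we have $-a\le a_-\le0$. So the coefficient of $z^g$ in the factor $j=0$ of the first product lies in $[0,a^g]$, and it is at least $a^g/2$ for even $g$. Comparison with $\prod_j(1-at^jz)^{-1}=\sum_g a^gz^g/(t)_g$ gives a constant $C$ such that
\begin{equation}\label{eq:wbounds}
0\le w_g\le Ca^g,\quad 0\le v_g\le Cb^g\quad\text{for all }g;\qquad w_g\ge a^g/C,\quad v_g\ge b^g/C\quad\text{for even }g.
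\end{equation}

\begin{definition}[Weighted rows]
A \emph{row} is a triple $(T,B,g)$, where $T$ and $B$ are sign words with the same set of $m$ zeros, and $g_0,\dots,g_n\ge0$ are integers with $g_i-g_{i-1}=(B_i-T_i)/2$. Column $i$ is \emph{up} if $(T_i,B_i)=(-,+)$, \emph{down} if it is $(+,-)$, \emph{empty} if it is $(0,0)$, and \emph{level} otherwise. The weight of the row is
\[
\wt(T,B,g)=w_{g_0}\,v_{g_n}\prod_{i\text{ down}}(1-t^{g_{i-1}})\prod_{i\text{ empty}}t^{g_i}.
\]
Let $W(T,B)=\sum_g\wt(T,B,g)$, and let $W(T,B)=0$ if the zeros of $T$ and $B$ differ.
\end{definition}

For $g_0>n$, the rows with a given $g_0$ have total weight at most
\begin{equation}\label{eq:tail}
5^nC^2A^{2g_0+n}\,t^{m(g_0-n)}.
\end{equation}
So the total weight is finite, and it is positive. A \emph{random row} is chosen with probability proportional to its weight. At $\alpha=\beta=1$, $t=\gamma=\delta=0$, it is a uniform type $C$ row in the sense of \cite{MV}.

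Define matrices by $\langle g|\dd=\langle g+1|$, $\langle g|\ee=(1-t^g)\langle g-1|$ and $\langle g|\kk=t^g\langle g|$. Then $W(T,B)=\langle w|O_1\cdots O_n|v\rangle$, where $O_i$ is $\dd$, $\ee$, $\kk$ or $1$ for an up, down, empty or level column. The definitions give the relations of the rank-one matrix ansatz \cite{DEHP,Uch}:
\begin{gather}
\dd\ee-t\,\ee\dd=1-t,\qquad\dd\kk=t\,\kk\dd,\qquad\kk\ee=t\,\ee\kk,\label{eq:bulk}\\
\langle w|(\alpha\ee-\gamma\dd)=(1-t-\alpha+\gamma)\langle w|,\qquad(\beta\dd-\delta\ee)|v\rangle=(1-t-\beta+\delta)|v\rangle.\label{eq:bdry}
\end{gather}

For a function $f$ on sign words, let
\[
(R_if)(X)=\begin{cases}f(X)&\text{if }\Delta_iX=0,\\ t_if(s_iX)&\text{if }\Delta_iX>0,\\ f(s_iX)+(1-t_i)f(X)&\text{if }\Delta_iX<0,\end{cases}
\]
so that $R_if=f\HH_i$. Define $\bar R_i$ by interchanging the last two conditions. A superscript indicates the variable on which an operator acts.

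\begin{lemma}\label{lem:local}
For $0\le i\le n$,
\[
\omega_i\big(R_i^B-\bar R_i^T\big)W(T,B)=-\tfrac{1-t}2\,(\Delta_iT+\Delta_iB)\,W(T,B).
\]
\end{lemma}

\begin{proof}
We may assume that $T$ and $B$ have equally many zeros at the sites on which $s_i$ acts, and the same zeros elsewhere, since otherwise every term vanishes. The case $\Delta_iT=\Delta_iB=0$ is trivial. If exactly one of these numbers vanishes, then the other is $\pm2$, one of the columns $i,i+1$ is level, and $W$ is unchanged by applying $s_i$ to either word. Both sides then equal $\mp(1-t)W$.

The remaining four choices of signs follow from two identities for pairs with $\Delta_iT=\Delta_iB=\Delta>0$:
\begin{align*}
W(s_iT,s_iB)&=W(T,B),\\
\omega_i\big(W(s_iT,B)-t_iW(T,s_iB)\big)&=\big((1-t)\Delta-\omega_i(1-t_i)\big)W(T,B).
\end{align*}
In the first, either both sides vanish or only level columns are moved or changed. For $0<i<n$ and local words $(T,B)=(+-,\,+-)$, $(0-,\,+0)$, $(+0,\,0-)$, the second is given by the three relations in \eqref{eq:bulk}. For $(+0,\,+0)$ and $(0-,\,0-)$ it reads $0=0$. For $i=0$ and $i=n$ it is \eqref{eq:bdry}.
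\end{proof}

\subsection{The pairing procedure}

Let $T$ be a sign word with $m$ zeros. Think of its nonzero letters as \emph{marks}, with $+$ traveling right and $-$ traveling left. Let $\nu$ be a word whose largest absolute value $\ell\ge0$ occurs at least $n-m$ times. A \emph{move} at an index $i$ with $\Delta_iT>0$ replaces $T$ by $s_iT$ and applies $\HH_i$ to $\nu$.

In a bulk move two sites pass each other. If the left letter is at least the right letter, each site keeps its letter. Otherwise the sites trade letters with probability $1-t$. Hence
\[
\Phi=\sum_iT_i\nu_i
\]
never decreases, and it increases at each trade. A move at a boundary does not decrease $\Phi$ either. Call $\nu$ \emph{settled} if $\nu_i=\ell\,T_i$ at every mark. Moves keep a settled word settled, and they do not change its sequence of unmarked letters.

\begin{lemma}\label{lem:absorb}
The chain $Y_T$ fixes the settled words and almost surely reaches one.
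\end{lemma}

\begin{proof}
For generic $p$ in the alcove, the walls crossed by the segment from $p$ to $p+2T$ give a reduced word for $\tr_T$. Folded into the alcove, this segment describes particles at $p_1,\dots,p_n$ that move with velocities $T_1,\dots,T_n$ for time $2$ and reflect at $0$ and $1$. Each crossing or reflection is a move. So $Y_T$ is a sequence of moves in which every mark makes one round trip, and it fixes the settled words.

Since $\Phi$ is bounded, it remains to show that $\nu$ is settled if $\Phi$ cannot increase during a round trip. In that case the value $y=T_i\nu_i$ of each mark is constant, and in each crossing the left letter is at least the right one. A mark passes every unmarked letter $y'$ in both directions, so $y\ge|y'|$. As there is an unmarked site, the marks carry the $n-m$ largest absolute values, with the signs of $T$.
\end{proof}

\begin{definition}[Pairing kernel]
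Let $K_T=\lim_{N\to\infty}Y_T^ND_T$, where $D_T$ deletes the marked sites. Thus $K_T$ is a stochastic matrix from words of length $n$ to words of length $m$.
\end{definition}

Call $i$ \emph{free} for $T$ if $s_i$ acts only on unmarked sites, and in that case let $i'$ be the corresponding index for words of length $m$.

\begin{lemma}\label{lem:K}
If $i$ is free for $T$, then $\HH_iK_T=K_T\HH_{i'}$. Otherwise,
\[
\HH_iK_T=\begin{cases}K_T&\text{if }\Delta_iT=0,\\ K_{s_iT}&\text{if }\Delta_iT<0,\\ (1-t_i)K_T+t_iK_{s_iT}&\text{if }\Delta_iT>0.\end{cases}
\]
\end{lemma}

\begin{proof}
If $\Delta_iT\ge0$, Lemma~\ref{lem:Y} gives $\HH_iK_{s_iT}=\lim_NY_T^N\HH_iD_{s_iT}$. On settled words, $\HH_iD_{s_iT}$ equals $D_T\HH_{i'}$ if $i$ is free and $D_T$ if it is not. This proves every case but the last, which follows from the quadratic relation.
\end{proof}

In particular, $K_T=\HH_iK_{s_iT}$ when $\Delta_iT>0$. So to sample from $K_T$ we may begin with any sequence of moves.

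\subsection{The stationary distribution}

For a word $\tau$ of length $m$, let $B*\tau$ be obtained from $(\ell+1)B$ by writing $\tau$ in the positions of the zeros.

\begin{prop}\label{prop:sampler}
Let $\nu$ be stationary, with largest absolute value $\ell$ occurring at least $n-m$ times. Let $(T,B,g)$ be an independent random row, and sample $\tau$ from $K_T(\nu,\cdot)$. Then $B*\tau$ is stationary.
\end{prop}

\begin{proof}
Define $X(\nu,B*\tau)=\sum_TW(T,B)K_T(\nu,\tau)$. We compute the block of columns of $X\HH_i-\HH_iX$ indexed by a given $B$. Suppose that $i$ is not free for $B$. Then $\HH_i$ acts on $B*\tau$ through $B$ alone, so the block of $X\HH_i$ is $\sum_T(R_i^BW)(T,B)K_T$. By Lemma~\ref{lem:K}, the block of $\HH_iX$ is $\sum_T(\bar R_i^TW)(T,B)K_T$. By Lemma~\ref{lem:local}, the block of $\omega_i(X\HH_i-\HH_iX)$ is therefore
\[
-\tfrac{1-t}2\sum_T(\Delta_iT+\Delta_iB)\,W(T,B)\,K_T.
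\]
If $i$ is free for $B$, the same formula holds, because both sides vanish by Lemma~\ref{lem:K}. Since $\sum_i\Delta_i=0$, we obtain $X\mathcal L=\mathcal LX$.
\end{proof}

Starting from the zero word and using independent rows with $m_1\le\dots\le m_L$ empty columns, we obtain the stationary word $\mu$ of rank $L$ in which $\mu^{(j)}$ has $m_j$ zeros.

\begin{example}
Let $n=2$, $m=\ell=1$ and $\gamma=\delta=0$. For $T=+0$, the kernel $K_T$ returns the letter $1$ with probability $1$ from $(1,1)$, with probability $t$ from $(-1,1)$, and otherwise never. For $T=-0$ it returns $\nu_2$. Also $W(-0,+0)=tb\,W(+0,+0)$. Let $\pi$ be the law of $\nu$. Given that the new word starts with $2$, its second letter is $1$ with probability
\[
\pi(1,1)+\frac{t+tb}{1+tb}\,\pi(-1,1).
\]
\end{example}

\begin{remark}
The pairing of \cite{MV} adds the lightest species at each step, whereas ours adds the heaviest. Straight lines in the alcove arrangement are related to exclusion processes, in a different way, in \cite{Def}.
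\end{remark}

\section{Large deviations induced by the rows}\label{sec:LDP}

\subsection{The fluid limit of the pairing procedure}

\begin{definition}[Passes]
A \emph{rightward pass} takes densities $f^+,f^0,f^-$, a service density $s$ and a \emph{load} $z\ge0$. It runs two fluid queues with service $s$. The first has arrivals $f^-$ and initial content $0$, and the second has arrivals $f^-+f^0$ and initial content $z$. Write their departures as $y^-$ and $y^-+y^0$, and put $y^+=s-y^--y^0$. The output is $(y^+,y^0,y^-)$, and the new load is the final content of the second queue minus that of the first. A \emph{leftward pass} is the same, with the queues running from $1$ to $0$ and the roles of $+$ and $-$ exchanged.
\end{definition}

\begin{definition}[Fluid pairing]
Let $T,B,\rho\in\mathcal P$ with $T^0=B^0$ and $\int\rho^0\le\int T^0$. Starting from $\rho$ and load $0$, make a leftward pass with service $1-T^-$. Then make a rightward, a leftward and a rightward pass, each with service $T^0$. If $y$ is the last output, define
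\[
\Lambda_{T,B}(\rho)=(B^++y^+,\;y^0,\;B^-+y^-).
\]
\end{definition}

The map $\Lambda$ is Lipschitz in $(T,B,\rho)$ and involves none of the rates. The load plus the mass of zeros is the same after every pass. The third pass simply spends the load on converting the rightmost mass of $-$ into $0$, and the fourth spends what remains on converting the leftmost mass of $+$ into $0$. Since $\int\rho^0\le\int T^0$, both queues of the fourth pass end empty.

\begin{prop}\label{prop:fluid}
For each $\eps>0$ there is $\eta>0$ such that the following holds for all large $n$. Let $T,B$ be sign words with the same $m$ zeros, $1\le m<n$, and let $\nu$ be a sign word with at most $m$ zeros. Sample $\tau$ from $K_T(\nu,\cdot)$. Then
\[
\PP\Big(d\big((B*\tau)^{(1)},\Lambda_{T,B}(\nu)\big)>\eps\Big)\le e^{-\eta n^2}.
\]
\end{prop}

\begin{proof}
We begin with four stages of moves. In the first, all $-$ marks travel to the left end. In the other three, all marks travel to the right end, to the left end, and to the right end again. Between stages, the marks that have arrived are reflected one at a time, and each reflected mark passes those still waiting. We label sites by their original positions.

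\emph{The stages.} In the first stage, treat the sites in the order $n,\dots,1$. A site with $T_i=-$ joins the traveling block, and every other site is passed by the whole block. Declare either $\{+\}$ or $\{+,0\}$ to be the set of \emph{high} letters, and let $Q$ be the number of high letters in the block. The letter of a passed site can only increase. If it is not high, it stays that way with probability $t^Q$. So at site $i$ the number $Q$ changes by
\[
\mathbf 1_{\nu_i\text{ high}}-\mathbf 1_{T_i\ne-}+\iota_i,
\]
where $\iota_i$ indicates that the site is passed and ends without a high letter. Lemma~\ref{lem:queue} applies, and the two choices of high letters give the two queues of the first pass. The other stages correspond in the same way to the other passes. In them the passed sites are the unmarked ones, and in rightward stages we count the letters in $\{-\}$ and in $\{-,0\}$.

\emph{The reflections.} Consider the left end; the right end is symmetric. Reflection preserves the number of zeros in the block, which is the load. The letter of a mark can only decrease before its reflection, and can only increase afterwards. A mark can leave the boundary with the letter $-$ only if it arrived with $+$. So a mark that finishes with $-$ carried $+$ throughout its wait and $-$ ever since. When two such marks passed each other, they had the letters $-,+$ in this order and did not trade, an event of conditional probability $t$. Hence the probability that at least $M$ marks finish with $-$ is at most $2^nt^{\binom M2}$. Outside this event, the next two queues start within $M$ of zero and of the load, respectively.

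Take $M=\lceil\eps'n\rceil$. By the Lipschitz property of fluid queues, except with probability $e^{-\Omega(n^2)}$, the unmarked letters after the four stages are within $O(\eps')$ of the output of the fourth pass, and the two final contents are $O(\eps'n)$.

\emph{The remaining moves.} The sum of those two contents is $n-m-\Phi$. Every later change of an unmarked letter increases $\Phi$, and $\Phi\le n-m$. So only $O(\eps'n)$ unmarked letters change afterwards. Choosing $\eps'$ small completes the proof.
\end{proof}

\subsection{Large deviations of one row}

Fix $0<r<1$, and put $\chi=(1-\theta_r)/\theta_r$. Note that $\chi\ge\max(a,b)$.

\begin{definition}
A \emph{macroscopic row} is a pair $(T,B)\in\mathcal P^2$ with $T^0=B^0$ and $\int B^0=r$, such that $G(x)=\int_0^x(B^+-T^+)$ is minimal at every point of the support of $B^0\,dx$. Put $g=G-\min G$, and let $p$ be the right end of that support. The \emph{cost} of the row is
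\begin{multline*}
J_r(T,B)=\int_0^p\big(h(B^+|\theta_r)+h(T^-|\theta_r)\big)+\int_p^1\big(h(B^+|1-\theta_r)+h(T^-|1-\theta_r)\big)\\
+g(0)\log\frac\chi a+g(1)\log\frac\chi b,
\end{multline*}
with $0\cdot\infty=0$. For all other pairs, $J_r=\infty$.
\end{definition}

For $0<c<1$ and $|Z|\le c$, define the \emph{shock profile} $\rho[c,Z]$ by
\[
\rho^-=\theta+\kappa\mathbf 1_{[0,x_-]},\qquad\rho^0=\kappa\mathbf 1_{[x_-,1-x_+]},\qquad\rho^+=\theta+\kappa\mathbf 1_{[1-x_+,1]},\qquad x_\pm=\frac{c\pm Z}2.
\]
Write $\bar\rho$ for the profile $\rho$ with $\rho^+$ and $\rho^-$ exchanged.

\begin{lemma}\label{lem:zeros}
We have $J_r\ge0$. If $r\ge\kappa$, then $J_r$ vanishes exactly at $T^\pm=B^\pm=(1-r)/2$. If $r<\kappa$, put $c=1-r/\kappa$. Then $J_r$ vanishes exactly at the pairs $(\bar B,B)$ with $B=\rho[c,Z]$, where $Z=-c$ if $a>b$, $Z=c$ if $b>a$, and $Z$ is arbitrary if $a=b$.
\end{lemma}

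\begin{proof}
Every term of $J_r$ is nonnegative. A macroscopic row satisfies
\begin{equation}\label{eq:gprime}
g'=B^++T^--1+B^0,\qquad gB^0=0.
\end{equation}
Suppose that the integrals in $J_r$ vanish. On $[0,p]$ we have $g'=B^0-(1-2\theta_r)$. So $g$ decreases linearly to $0$ and then stays there, with $B^0=1-2\theta_r$ on an interval of length $r/(1-2\theta_r)$. On $[p,1]$ it increases linearly. If $r\ge\kappa$, the interval is $[0,1]$. Otherwise $\theta_r=\theta$, and we obtain the stated shock profiles. The last two terms of $J_r$ allow $g(0)>0$ only if $\chi=a$, and $g(1)>0$ only if $\chi=b$.
\end{proof}

\begin{prop}\label{prop:row}
If $m/n\to r$, then the pair $(T,B)$ of a random row satisfies an LDP with rate function $J_r$.
\end{prop}

\begin{proof}
For a macroscopic row, set
\[
\Sigma(T,B)=\int_0^1\big(\Ent(B^+)+\Ent(T^-)\big)+g(0)\log a+g(1)\log b,
\]
and set $\Sigma=-\infty$ otherwise. By \eqref{eq:gprime}, the integral of $B^++T^--1$ is $-g(0)-r$ over $[0,p]$ and $g(1)$ over $[p,1]$. Expanding $h$ then gives
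\[
J_r=-\log\big(\theta_r(1-\theta_r)\big)-r\log\chi-\Sigma.
\]
Since $\mathcal P^2$ is compact and $\min J_r=0$, it suffices to show that the total weight of the rows in an $\eps$-ball around $(T,B)$ has exponential growth rate $\Sigma(T,B)$, as $n\to\infty$ and then $\eps\to0$.

For a discrete row, let $P=\{i:B_i=+\}$ and $N=\{i:T_i=-\}$. These sets determine column $i$ unless $i\notin P\cup N$. In that case the column is down or empty, with factors $1-t^{g_{i-1}}$ and $t^{g_{i-1}}$, which sum to $1$. Thus, for fixed $(g_0,P,N)$ and with no constraint on the number of empty columns, the column factors form a probability distribution. Under it, $g$ is a queue as in Lemma~\ref{lem:queue}, with $\xi_i=\mathbf 1_{i\in P}+\mathbf 1_{i\in N}-1$ and with $\iota_i$ indicating an empty column.

\emph{Upper bound.} By \eqref{eq:wbounds} and \eqref{eq:tail}, the rows with $g_0>2n$ or $\sum_{i\text{ empty}}g_i\ge n^{3/2}$ have total weight $e^{-\Omega(n^{3/2})}$, and we discard them. Suppose a sequence of the remaining rows converges to $(T,B)$. Every limit point of $g_{\lfloor nx\rfloor}/n$ is nonnegative, differs from $G$ by a constant, and has integral $0$ against $B^0$. So $(T,B)$ is a macroscopic row, and the rescaled heights converge uniformly to $g$. The upper bound now follows from \eqref{eq:wbounds} and Mogulskii's theorem for $P$ and $N$.

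\emph{Lower bound.} Suppose that $\Sigma(T,B)>-\infty$. Fix $0<\eta'\ll\eta\ll\eps$ and put $n'=\lfloor(1-\eta)n\rfloor$. Take $g_0=2\lfloor n'g(0)/2\rfloor$, and take all $P,N\subseteq\{1,\dots,n'\}$ within distance $\eta'$ of $B^+$ and $T^-$. By \eqref{eq:gprime}, $g$ is the content of a fluid queue with unused service $B^0$. By Lemma~\ref{lem:queue}, with probability tending to $1$, the heights and the counting function of empty columns of the resulting row of length $n'$ follow this queue to within $O(\eta'n)$.

We extend such a row to length $n$ with exactly $m$ empty columns. Its lowest height is $O(\eta'n)$. At a lowest point, insert down columns until height $0$, then the missing empty columns, then up columns back to the old height. The number of missing empty columns is $r\eta n+O(\eta'n)$, which is positive. If $g(1)=0$, append down columns until height $0$. Otherwise append at most one up column to make the last height even. Since $r<1$, we have added fewer than $\eta n$ columns, and we fill the remaining places with level columns.

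The added columns contribute a factor of at least $(t)_\infty^2$. By \eqref{eq:wbounds}, the boundary factors are at least $\exp\big(n(g(0)\log a+g(1)\log b-O(\eta))\big)$. The new row lies within $O(\eta)$ of $(T,B)$, and it arises from at most $n^2$ rows of length $n'$. Summing over $P$ and $N$ and letting $\eta\to0$ gives the lower bound.
\end{proof}

\subsection{Large deviations in every rank}

\begin{theorem}\label{thm:LDP}
Assume \eqref{eq:H}, and let $0<r_1<\dots<r_L<1$. Let $\mu$ be the stationary open ASEP of rank $L$ on $n$ sites in which $\mu^{(j)}$ has $m_j$ zeros, where $m_j/n\to r_j$. Then $(\mu^{(1)},\dots,\mu^{(L)})$ satisfies an LDP in $\mathcal P^L$ with rate function
\[
I_{r_1,\dots,r_L}(\rho_1,\dots,\rho_L)=\inf\Big\{\sum_{j=1}^LJ_{r_j}(T_j,B_j)\;:\;\rho_j=\Lambda_{T_L,B_L}\circ\dots\circ\Lambda_{T_{j+1},B_{j+1}}(B_j)\text{ for all }j\Big\},
\]
where $(T_j,B_j)$ ranges over macroscopic rows with $\int B_j^0=r_j$. In particular, the rate function depends on $t,\alpha,\beta,\gamma,\delta$ only through $a$ and $b$.
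\end{theorem}

\begin{proof}
For large $n$ we have $A^2t^{m_1}<1$, so Proposition~\ref{prop:sampler} builds $\mu$ from $L$ independent rows. By Proposition~\ref{prop:row}, these rows satisfy an LDP with rate function $\sum_jJ_{r_j}$.

After step $j$, the $j$th projection of the current word is $B_j$. Projections commute with the matrices $\HH_i$, and therefore with the kernels $K_T$. So at each later step the $j$th projection is updated as in Proposition~\ref{prop:fluid}. Since $\Lambda$ is Lipschitz, for each $\eps>0$ the word $\mu^{(j)}$ is within $\eps$ of $\Lambda_{T_L,B_L}\circ\dots\circ\Lambda_{T_{j+1},B_{j+1}}(B_j)$, except with probability $e^{-\Omega(n^2)}$. The theorem follows from the contraction principle and exponential equivalence.
\end{proof}

\begin{theorem}\label{thm:explicit}
Suppose that $\int\rho_j^0=r_j$ for all $j$, and that almost everywhere $\rho_1^0>0$ and $\rho_j^\pm>\rho_{j+1}^\pm$ for $j<L$. Then $I_{r_1,\dots,r_L}(\rho_1,\dots,\rho_L)$ equals \eqref{eq:local}.
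\end{theorem}

\begin{proof}
We show that $T_j=B_j=\rho_j$ is the only admissible choice of rows. Its cost is \eqref{eq:local}, because each of these rows has $p=1$ and $g=0$.

Necessarily $B_L=\rho_L$. As $\rho_L^0>0$ almost everywhere, $G$ is constant, so $T_L=\rho_L$. By induction on $L$, it suffices to prove for $j<L$ that $\Lambda_{\rho_L,\rho_L}(\rho)=\rho_j$ if and only if $\rho=\rho_j$. If $\rho=\rho_j$, then the arrivals never exceed the service, all queues stay empty, and the output is $\rho_j$.

Conversely, suppose the output is $\rho_j$. Let $y_1,\dots,y_4$ be the outputs of the four passes, so that $y_4^\pm=\rho_j^\pm-\rho_L^\pm>0$. A positive load after the second pass would force $y_4^-=y_3^-=0$ near $x=1$. So this load is $0$, and $y_2=y_4$. Both queues of the second pass have unused service at least $y_2^+>0$, so their contents vanish identically. Hence $y_1^0=y_2^0$ and $y_1^-=y_2^->0$. Both queues of the first pass have unused service at least $y_1^-$, so their contents vanish too. Therefore $\rho^0=y_1^0=\rho_j^0$ and $\rho^-=\rho_L^-+y_1^-=\rho_j^-$.
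\end{proof}

\begin{remark}
Formula \eqref{eq:local} cannot hold for all profiles. If $r_1<\kappa$, Jensen's inequality bounds it below by $2h(\frac{1-r_1}2|\theta)>0$, whereas the rate function has minimum $0$. The typical profiles then have intervals from which some species are absent.
\end{remark}

\begin{corollary}\label{cor:permuton}
The signed permuton $\mm^{(n)}$ satisfies an LDP with rate function
\[
\mathcal I(\mm)=\sup_{L\ge1}\ \sup_{0<r_1<\dots<r_L<1}I_{r_1,\dots,r_L}(\mm_{r_1},\dots,\mm_{r_L}).
\]
If $\mm$ has an almost everywhere positive density, then $\mathcal I(\mm)=\infty$, unless $\mm$ is uniform and $a,b\le1$.
\end{corollary}

\begin{proof}
The profile $\mm^{(n)}_r$ is within $1/n$ of the projection of the signed permutation that has $\lfloor rn\rfloor$ zeros. So Theorem~\ref{thm:LDP} applies to any finite family of these profiles, and the Dawson--G\"artner theorem gives an LDP in $\mathcal P^{(0,1)}$. The signed permutons embed as a compact subset of this space, which proves the first claim.

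If $\mm$ has a positive density, Theorem~\ref{thm:explicit} applies to every finite family. If the supremum is finite, then $\mm_r^\pm=\theta_r$ for all but countably many $r$. Integrating gives $\theta_r=(1-r)/2$ for these $r$. So $\mm$ is uniform and $\theta=1/2$.
\end{proof}

By contraction, the corollary also gives an LDP depending only on $a$ and $b$ when some of the $r_j$ coincide or equal $0$ or $1$. This includes systems with no zeros.

\section{Limit permutons}\label{sec:limit}

For a measurable function $\varsigma:(0,1]\to\{-1,1\}$, put $Z(c)=\int_0^c\varsigma$. Let $\mm[\varsigma]$ be the signed permuton whose profile at $r$ has $\rho^\pm=(1-r)/2$ for $r\ge\kappa$, and equals $\rho[c,Z(c)]$ with $c=1-r/\kappa$ for $r<\kappa$.

In words, the species above $\kappa n$ are spread uniformly, with fair signs. The species $\kappa(1-c)n$ has sign $\varsigma(c)$. The negative light species are stacked from the left end and the positive ones from the right end, with the heavier ones nearer the ends.

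\begin{definition}[Alternating stick-breaking]
Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. The random function $\varsigma_*$ has a fair sign on $(U_1,1]$, independent of the $U_i$, and it changes sign at each of the points $U_1>U_1U_2>U_1U_2U_3>\cdots$.
\end{definition}

\begin{theorem}\label{thm:limit}
Assume \eqref{eq:H}. The signed permuton $\mm^{(n)}$ converges in distribution to
\begin{enumerate}[label=\roman*.]
\item the uniform measure, if $a,b\le1$;
\item $\mm[-1]$, if $a>\max(1,b)$;
\item $\mm[+1]$, if $b>\max(1,a)$;
\item the random permuton $\mm[\varsigma_*]$, if $a=b>1$.
\end{enumerate}
\end{theorem}

The first three cases follow from the LDP. In the last case the rate function has many zeros, and we need three more lemmas.

\subsection{Rows on the coexistence line}

\begin{lemma}\label{lem:uniform}
Let $a=b>1$ and $m/n\to r\in(0,\kappa)$, and put $c=1-r/\kappa$. Then the pair $(T,B)$ of a random row converges in distribution to $(\bar\rho[c,Z_0],\rho[c,Z_0])$, where $Z_0$ is uniform on $[-c,c]$.
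\end{lemma}

\begin{proof}
By Proposition~\ref{prop:row} and Lemma~\ref{lem:zeros}, with high probability the row is close to such a pair for some value of $Z_0$. By the proof of the upper bound, its rescaled heights are then close to $\kappa$ times the distance from $[x_-,1-x_+]$.

Let $i_-$ and $i_+$ be the first and last empty columns. Suppose a row has lowest height at most $\eps n$ and an empty column at height at least $2\eps n$. Moving that column to a lowest point multiplies the weight by at least $t^{-\eps n}$, and this operation is at most $n^2$-to-one. So such rows have probability at most $n^2t^{\eps n}$. Hence $i_-/n-x_-$ and $i_+/n-(1-x_+)$ tend to $0$ in probability. In particular, $n-(i_+-i_-)=cn+o(n)$. It remains to show that $i_-$ is asymptotically uniform given $i_+-i_-$.

Put $S=2+\dd+\ee$. The weight of the rows with given $i_-$ and $i_+$ is
\begin{equation}\label{eq:block}
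\langle w|S^{\,i_--1}MS^{\,n-i_+}|v\rangle,
\end{equation}
where $M$ is a nonnegative matrix depending only on $m$ and $i_+-i_-$. Define $\phi_g>0$ as we defined $w_g$, with $1/a$ in place of $a_-$. Then $\langle\phi|S=\lambda\langle\phi|$ with $\lambda=2+a+1/a$. Since $|a_-|\le1/a<a$, both generating functions have a dominant simple pole at $1/a$. So $\phi_g/a^g$ and $w_g/\phi_g$ have positive limits.

The numbers $\phi_{g'}S_{g'g}/(\lambda\phi_g)$ are the transition probabilities from $g$ to $g'$ of a birth-and-death chain $(X_j)$, and
\[
\frac{(\langle w|S^j)_g}{\lambda^j\phi_g}=\mathbb E_g\big[w_{X_j}/\phi_{X_j}\big].
\]
At infinity the up and down probabilities of this chain tend to $a/\lambda$ and $1/(a\lambda)$. The chain is therefore transient, and $X_j\to\infty$ in probability uniformly in the starting point. Thus the displayed ratio is bounded, and it tends to a positive constant as $j\to\infty$, uniformly in $g$. The same holds for $(S^j|v\rangle)_g/(\lambda^j(t)_g\phi_g)$, because $S_{gg'}(t)_{g'}=S_{g'g}(t)_g$.

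It follows that \eqref{eq:block} is the product of two factors. One depends on $i_-$ and $i_+$ only through their difference. The other is bounded, and it tends uniformly to a positive constant as $i_-\to\infty$ and $n-i_+\to\infty$. This proves the uniformity.
\end{proof}

Write $[x]_y=\max(-y,\min(x,y))$ for $y\ge0$.

\begin{lemma}\label{lem:clamp}
Let $B=\rho[c,Z]$ and $T=\bar B$, and let $c<c'<1$. Then
\[
\Lambda_{T,B}\big(\rho[c',Z']\big)=\rho\big[c',\;Z+[Z+Z']_{c'-c}\big].
\]
\end{lemma}

\begin{proof}
Put $x_\pm=(c\pm Z)/2$ and $x'_\pm=(c'\pm Z')/2$. In the first pass, subtract $\theta$ from the arrivals and the service, and divide by $\kappa$. The service is then the indicator of $[0,1-x_+]$, and the arrivals are the indicators of $[1-x'_+,1]$ and $[x'_-,1]$. The departures are these two intervals shifted left by $x_+$ and cut off at $0$.

So the output has density $\kappa$ of $-$ on an initial interval of length $e=(x'_--x_+)^+$, followed by zeros of density $\kappa$. These zeros, together with the load, have mass $\kappa(1-c')$. The second pass has service $\kappa$ on $[x_-,1-x_+]$, an interval of length $1-c$. It fills this interval from the left with the mass of $-$, then the zeros, then $+$. If $e>c'-c$, some zeros are left over, and the third pass converts the rightmost mass of $-$ until they are used up.

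The final zeros thus fill an interval of length $1-c'$ that starts at $x_-+\min(e,c'-c)$. The claim follows from $(c'-c)-2(x'_--x_+)=Z+Z'$.
\end{proof}

\subsection{Stick-breaking is a fixed point}

The points $U_1\cdots U_j$ form a Poisson process on $(0,1)$ with intensity $dc/c$. So $s\mapsto\varsigma_*(e^s)$ is a stationary two-state Markov chain that changes sign at rate $1$. Let $Z_*(c)=\int_0^c\varsigma_*$.

\begin{lemma}\label{lem:fixed}
For each $c$, the variable $Z_*(c)$ is uniform on $[-c,c]$. Moreover, let $0<c_0<1$, and let $Z_0$ be uniform on $[-c_0,c_0]$ and independent of $\varsigma_*$. Then the process
\[
\tilde Z(c)=Z_0+[Z_0+Z_*(c)]_{c-c_0},\qquad c_0\le c\le1,
\]
has the same law as $Z_*$ on $[c_0,1]$.
\end{lemma}

\begin{proof}
Let $V$ be the proportion of $(0,c)$ on which $\varsigma_*$ equals $\varsigma_*(c)$. Splitting at the last sign change before $c$ gives $V=1-UV'$, where $U$ is uniform and $V'$ is a copy of $V$ independent of $U$. This equation is a contraction on distributions, and the density $2x$ on $[0,1]$ solves it. Since $\varsigma_*(c)$ is fair and independent of $V$, the variable $Z_*(c)$ is uniform, and
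\begin{equation}\label{eq:slope}
\PP\big(\varsigma_*(c)=1\mid Z_*(c)\big)=\frac{c+Z_*(c)}{2c}.
\end{equation}

The function $Z_0+Z_*(c)-(c-c_0)$ is nonincreasing. If it is positive at $c_0$, then $\tilde Z$ has slope $+1$ until the first time $c_*$ at which this function vanishes. Given $Z_0$, the function is still positive at $c$ with probability
\[
\PP\big(Z_*(c)>c-c_0-Z_0\mid Z_0\big)=\frac{c_0+Z_0}{2c_0}\cdot\frac{c_0}c.
\]
The first factor agrees with \eqref{eq:slope}. The second is the probability that the Poisson process has no point in $(c_0,c)$. If $c_*<1$, then almost surely $\varsigma_*(c_*)=-1$, and after $c_*$ the truncation is inactive, so that $\tilde Z$ has slope $\varsigma_*$. By the strong Markov property, the slope of $\tilde Z$ continues to change sign with intensity $dc/c$. The case $Z_0+Z_*(c_0)<0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
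By compactness, it suffices to prove joint convergence of finitely many profiles $\mm^{(n)}_r$. If $r\ge\kappa$ or $a\ne b$, then $J_r$ has a single zero by Lemma~\ref{lem:zeros}, and Theorem~\ref{thm:LDP} with $L=1$ gives convergence in probability to the stated profile.

It remains to treat $a=b>1$ and $r_1<\dots<r_L<\kappa$. Put $c_j=1-r_j/\kappa$. We show by induction on $L$ that the profiles converge to $(\rho[c_j,Z_*(c_j)])_{j\le L}$. For $L=1$ this follows from Lemmas~\ref{lem:uniform} and~\ref{lem:fixed}. For the inductive step, add the $L$th row as in Proposition~\ref{prop:sampler}. By Proposition~\ref{prop:fluid} and Lemmas~\ref{lem:uniform} and~\ref{lem:clamp}, the new profiles converge to $(\rho[c_j,\tilde Z(c_j)])_{j\le L}$, where $\tilde Z$ is the process of Lemma~\ref{lem:fixed} with $c_0=c_L$. That lemma completes the induction.
\end{proof}

\begin{example}
Consider the open ASEP of rank two on the coexistence line, with $r_1<r_2<\kappa$. In the limit law, species $1$ has a single sign exactly when $\varsigma_*$ is constant on $(c_2,c_1)$. This has probability
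\[
\frac{c_2}{c_1}=\frac{\kappa-r_2}{\kappa-r_1}.
\]
So the expulsion of one sign, which Ayyer and Roy \cite{AR} found off the coexistence line, also occurs on it with positive probability.
\end{example}

Assumption \eqref{eq:H} serves two purposes. The inequalities $\gamma\le\alpha$ and $\delta\le\beta$ make $\HH_0$ and $\HH_n$ stochastic, and the inequalities $\alpha-\gamma\le1-t$ and $\beta-\delta\le1-t$ make the row weights nonnegative. Our proofs do not cover the remaining rates, such as $\alpha=\beta=1$, $\gamma=\delta=0$ with $t>0$.

\begin{question}\label{q:rates}
Do Theorems~\ref{thm:LDP} and~\ref{thm:limit} hold, with the same dependence on $a$ and $b$, for all $\alpha,\beta>0$ and $\gamma,\delta\ge0$?
\end{question}

\end{document}
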